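\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The spectral form factor between two and three Ehrenfest times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate exactly the leading quantum correction to the spectral form factor of the baker map without time-reversal symmetry, for two different short-time regularizations. Both give the same term of order $t_{\rm H}^{-2}$. It agrees neither with the periodic-orbit result of Brouwer, Rahav, and Tian nor with the field-theoretic result of Tian and Larkin, which Waltner and Kuipers later obtained semiclassically. The term is negative for $2\tau_{\rm E}<t<3\tau_{\rm E}$ and zero afterwards. It has a kink at each of the times $(2+1/r)\tau_{\rm E}$, $r=1,2,\ldots$, and a non-integrable singularity at $2\tau_{\rm E}$.
\end{abstract}

\maketitle

Random matrix theory (RMT) describes the level correlations of quantum systems whose classical dynamics is chaotic \cite{bgs}. For times shorter than the Heisenberg time $t_{\rm H}$, periodic-orbit theory explains why. Pairing each orbit with itself gives the leading term \cite{berry}, and pairs of orbits that are connected differently inside close self-encounters give the corrections in powers of $t/t_{\rm H}$ \cite{sr,mueller}.

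An encounter lasts for the Ehrenfest time $\tau_{\rm E}$, the time in which chaos magnifies a quantum scale to the size of the system. RMT has no such scale, so that deviations from it are expected at $t\sim\tau_{\rm E}$ \cite{al}. With time-reversal symmetry the leading correction involves a single encounter, and there is agreement on how it depends on $\tau_{\rm E}$ \cite{tl,brt}. Without this symmetry it involves two encounters, which may overlap. This is the case considered here.

We normalize the form factor such that RMT predicts $K(t)=t$ for $t<t_{\rm H}$. For a quantum map $U$ this means
\begin{equation}
K(t)=\langle|{\rm tr}\,U^t|^2\rangle .
\end{equation}
Two expressions have been proposed for the correction of order $t_{\rm H}^{-2}$. With $\Theta(x)=\max(x,0)$, the field theory of Tian and Larkin \cite{tl} gives
\begin{equation}
\delta K_{\rm TL}=-\frac{t^2}{t_{\rm H}^2}\left[\Theta(t-3\tau_{\rm E})-\Theta(t-4\tau_{\rm E})\right].
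\label{TL}
\end{equation}
Brouwer, Rahav, and Tian \cite{brt} used periodic-orbit theory and found
\begin{equation}
\delta K_{\rm BRT}=\frac{3t^2}{t_{\rm H}^2}\left[\Theta(t-2\tau_{\rm E})-2\Theta(t-3\tau_{\rm E})+\Theta(t-4\tau_{\rm E})\right].
\label{BRT}
\end{equation}
They ascribed the difference to the short-time regularization. Waltner and Kuipers \cite{wk} then included further configurations of overlapping encounters in the orbit sum and recovered Eq.~(\ref{TL}). Both semiclassical calculations rest on a list of the ways in which encounters can overlap, and on ergodic estimates for their weights.

Below we solve two quantizations of the baker map for which neither ingredient is needed. In both, the smoothed term of order $t_{\rm H}^{-2}$ for $t>2\tau_{\rm E}$ is
\begin{equation}
\delta K_2(t)=-\frac{t^2}{t_{\rm H}^2}\sum_{r=1}^\infty w_r\,
\Theta\!\left[\left(2+\frac1r\right)\tau_{\rm E}-t\right],
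\label{main}
\end{equation}
\begin{equation}
w_1=1,\qquad w_2=\frac52,\qquad w_3=\frac{287}{60},\qquad\ldots
\label{wvalues}
\end{equation}
The $w_r$ are positive numbers, independent of the Lyapunov exponent, and are given for all $r$ by Eq.~(\ref{wr}) below. In contrast to Eqs.~(\ref{TL}) and (\ref{BRT}), the correction vanishes for $t>3\tau_{\rm E}$ and has infinitely many kinks. It also diverges at $2\tau_{\rm E}$: for small $\epsilon=t/\tau_{\rm E}-2>0$ there are positive constants $C_1,C_2$ with
\begin{equation}
C_1\epsilon^{-4/3}\le-\frac{t_{\rm H}^2}{t^2\tau_{\rm E}}\,\delta K_2(t)\le C_2\epsilon^{-2}.
\label{sing}
\end{equation}

The baker map with $q\ge2$ strips shifts a sequence of symbols $x\in\{0,\ldots,q-1\}$ and has Lyapunov exponent $\lambda=\ln q$. Its use for the study of orbit correlations goes back to earlier work, see in particular Refs.~\onlinecite{tanner,go}. We divide phase space into $q^n$ cells, labeled by words $v=x_1\ldots x_n$, and give each cell $M$ states. Then $t_{\rm H}=Mq^n$, and a cell is stretched across the system in
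\begin{equation}
\tau_{\rm E}=\lambda^{-1}\ln(t_{\rm H}/M)=n
\end{equation}
steps. The quantum map is $U={\cal S}\bigoplus_v u_v$, where the $u_v$ are independent Haar-distributed $M\times M$ unitary matrices. They break time-reversal symmetry and define the ensemble. The two models are
\begin{align}
\mbox{I:}&\quad {\cal S}|x_1\ldots x_n;x,\alpha\rangle=|x_2\ldots x_nx;x_1,\alpha\rangle,
&&\alpha=1,\ldots,M/q,\\
\mbox{II:}&\quad {\cal S}|x_1\ldots x_n;\alpha\rangle=q^{-1/2}\sum_x\omega^{x_1x}|x_2\ldots x_nx;\alpha\rangle,
&&\alpha=1,\ldots,M,
\end{align}
where $\omega=e^{2\pi i/q}$. In model I, ${\cal S}$ is a permutation and all diffraction comes from the random $u_v$, in the spirit of the regularization of Ref.~\onlinecite{al}. In model II, ${\cal S}$ is the Walsh-quantized baker map \cite{nz}, and orbits carry action phases as in Refs.~\onlinecite{brt,wk}.

At fixed $q$, $n$, and $t$ we find $K(t)=t+\delta K(t)+O(M^{-4})$, where $\delta K\propto M^{-2}$ is the leading quantum correction. For $t>2n$ our exact result, in both models, is
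\begin{equation}
\delta K(t)=\delta K_{\rm rep}(t)+\frac{t^2B(t)}{Mt_{\rm H}}-\frac{t^2G(n,t)}{t_{\rm H}^2},
\label{exact}
\end{equation}
\begin{equation}
B(t)=\frac{q-1}{4}\sum_{k}q^{-k}\mu(k,t),\qquad
G(n,t)=\frac{q-1}{4}\sum_{k>n}q^{n-k}\mu(k,t).
\label{BG}
\end{equation}
The integer $\mu(k,t)\ge0$ is defined below. It depends on $k$ and $t$ only, and vanishes unless $2k<t\le3k$. The term $\delta K_{\rm rep}$ comes from repetitions of shorter orbits and vanishes unless $t$ has a proper divisor $g\ge t-2n$. Consequently
\begin{equation}
\delta K(t)=0\quad\mbox{for all odd } t>3n \mbox{ and all } t>4n .
\label{zero}
\end{equation}
In model II, $\delta K(t)=0$ for every $t>3n$ except $t=4n$.

The first two terms of Eq.~(\ref{exact}) have coefficients that decay as $e^{-\lambda t/2}$ and $e^{-\lambda t/3}$, up to powers of $t$. Terms of this kind were not retained in Refs.~\onlinecite{tl,brt,wk}, although for $2n<t<3n$ they can be much larger than the third term. The third term has $0\le G\le t^3$ and is the one to be compared with Eqs.~(\ref{TL}) and (\ref{BRT}). It fluctuates with the integers $n$ and $t$, and Eq.~(\ref{main}) is its local average. Precisely, for every continuous function $F$ with compact support in the region $t>2\tau>0$,
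\begin{equation}
\lim_{\Lambda\to\infty}\frac1{\Lambda^{3}}\sum_{n,t}F\!\left(\frac n\Lambda,\frac t\Lambda\right)G(n,t)
=\int d\tau\,dt\,F(\tau,t)\sum_rw_r\,\Theta\!\left[\left(2+\frac1r\right)\tau-t\right].
\label{smooth}
\end{equation}

We start the derivation with the average over the $u_v$. A path contributing to ${\rm tr}\,U^t$ is labeled by a cyclic word $x_1\ldots x_t$ and visits the cell $v_i=x_{i-n}\ldots x_{i-1}$ at time $i$. We write $v_i=y_iv_i'$, where $y_i=x_{i-n}$. Square brackets around a statement denote its indicator function.

For $M\ge t$, the Haar average of $t$ matrix elements and $t$ complex conjugates is a sum over the permutations $\sigma$ and $\sigma'$ that match the column and row indices, with weight ${\rm Wg}(\sigma^{-1}\sigma')$ \cite{cs}. Here $M^t\,{\rm Wg}$ is the inverse of $\sum_\pi M^{-|\pi|}\pi$ in the group algebra, and $|\pi|$ is $t$ minus the number of cycles of $\pi$. For independent $u_v$ the permutations must also match the cells, and the element to be inverted has coefficients
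\begin{equation}
\Sigma(\pi)=M^{-|\pi|}\,[v_{\pi(i)}=v_i\ \mbox{for all } i].
\end{equation}
Let $\zeta$ be the shift $i\to i+1$, and set $\pi=\sigma^{-1}\sigma'$ and $\zeta\rho=\sigma^{-1}\zeta\sigma'$. The conjugate path then leaves $v_i$ for the state that the direct path occupies at time $\rho(i)+1$. Summing the matrix elements of ${\cal S}$ over the states inside the cells gives $(M/q)^tR(\rho)$, with
\begin{align}
\mbox{I:}&\quad R(\rho)=(q/M)^{|\rho|}\,[v_{\rho(i)}=v_i,\ x_{\rho(i)}=x_i\ \mbox{for all } i],\\
\mbox{II:}&\quad R(\rho)=M^{-|\rho|}\,[v'_{\rho(i)}=v'_i\ \mbox{for all } i]\;\omega^{\sum_iy_i(x_i-x_{\rho(i)})}.
\end{align}
A pair $(\rho,\pi)$ arises from $t$ pairs $(\sigma,\sigma')$ if $\zeta\rho\pi^{-1}=\sigma^{-1}\zeta\sigma$ is a $t$-cycle, and from none otherwise. Hence
\begin{equation}
K(t)=t\sum_{\theta:\ \zeta\theta\ {\rm is\ a}\ t\mbox{\scriptsize -cycle}}
\left\langle(R\Sigma^{-1})(\theta)\right\rangle_x,
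\end{equation}
where $\langle\ldots\rangle_x$ is the average over independent, uniformly distributed symbols.

Only even $\theta$ occur, so that only even powers of $1/M$ appear. The zeroth order is $t$. In second order $R\Sigma^{-1}$ equals $R_2-R_1\Sigma_1+\Sigma_1^2-\Sigma_2$, where the subscript denotes the order in $1/M$. The allowed $\theta$ are the products of two interlaced transpositions, one three-cycle for each triple of positions, and the identity. This gives
\begin{equation}
\delta K=\frac{t}{M^2}\left\langle\sum_{i_1<i_2<i_3<i_4}\phi_{i_1i_3}\phi_{i_2i_4}
+\sum_{i<j<l}\chi_{ijl}-\eta\sum_{i<j}\phi_{ij}\right\rangle_x .
\label{twoloop}
\end{equation}
In model I one has $\eta=1$ and
\begin{align}
\phi_{ij}&=[v_i=v_j]\,\bigl(q[x_i=x_j]-1\bigr),\nonumber\\
\chi_{ijl}&=[v_i=v_j=v_l]\,\bigl(q^2[x_i=x_j=x_l]-q[x_i=x_j]-q[x_j=x_l]-q[x_l=x_i]+2\bigr).
\end{align}
In model II one has $\eta=0$ and
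\begin{align}
\phi_{ij}&=[v'_i=v'_j]\,[y_i\ne y_j]\;\omega^{(x_i-x_j)(y_i-y_j)},\nonumber\\
\chi_{ijl}&=[v'_i=v'_j=v'_l]\,[y_i,y_j,y_l\ \mbox{distinct}]\;
\omega^{x_i(y_i-y_l)+x_j(y_j-y_i)+x_l(y_l-y_j)}.
\end{align}
The first two sums in Eq.~(\ref{twoloop}) are the familiar contributions of two two-encounters and of one three-encounter. The exponent in $\phi_{ij}$ is the product of the stable and unstable separations. No restriction is placed on the overlap of encounters.

Each term of Eq.~(\ref{twoloop}) marks two, three, or four positions. We call marked positions partners if they appear in the same factor $\phi$ or $\chi$. For a window length $k$, let $\sim_k$ be the equivalence relation on positions modulo $t$ generated by $i-e\sim_kj-e$, for partners $i,j$ and $1\le e\le k$. Let $V_k$ be its number of classes, so that $V_k\ge t-2k$ and $V_{k+1}\ge V_k-2$. The $k$ symbols preceding partners agree with probability $q^{V_k-t}$, and the classes then carry independent uniform symbols. Agreement is required for $k=n$ in model I and for $k=n-1$ in model II. At $k=n$ there are three possibilities.

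(i) Some class of $\sim_n$ contains exactly one marked position $i$. Adding a common constant modulo $q$ to all symbols of this class preserves the windows and the differences of the $y$'s of partners. It changes $x_i$ and no other marked symbol. Since $\phi$ and $\chi$ have zero mean over each marked symbol, the term vanishes.

(ii) All partners are equivalent. Then the shift by one step maps the generating pairs of $\sim_n$ to equivalent pairs, so that $\sim_n$ is shift invariant. Its classes are the residues modulo a proper divisor $g=V_n\ge t-2n$ of $t$, and the term is $O(q^{g-t})$. We call such a configuration periodic and assign it to $\delta K_{\rm rep}$.

(iii) There are four marked positions, $i_1\not\sim_ni_3$, and $i_2,i_4$ lie in the same two classes as $i_1,i_3$. We then say that the two encounters are \emph{locked}. The same definition applies to any window length $k$.

It remains to find the locked configurations. The marked positions cut the orbit into four links $A,B,C,D$, which begin at $i_1,i_2,i_3,i_4$ and have lengths $a,b,c,d\ge1$. Let $W$ be the window of length $k$ that precedes $A$ and $C$, and $\tilde W$ the one that precedes $B$ and $D$. Writing $X\sqsupset Y$ if the word $X$ ends in $Y$, the encounter conditions are
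\begin{equation}
WA\sqsupset\tilde W,\qquad WC\sqsupset\tilde W,\qquad
\tilde WB\sqsupset W,\qquad \tilde WD\sqsupset W .
\label{words}
\end{equation}
The general solution has $V_k$ free symbols. Let $f_X$ be the first symbol of a link $X$, and $l_X$ the symbol just before the final window on the left-hand side of its equation. Locking means that $f_A$ and $f_C$ are different free symbols, and that $f_B$ and $f_D$ are the same two, in either order. In model II the product of the two factors $\phi$ is
\begin{equation}
[l_A\ne l_C]\,[l_B\ne l_D]\,\omega^{\Omega},\qquad
\Omega=(f_A-f_C)(l_D-l_B)+(f_B-f_D)(l_A-l_C).
\label{Omega}
\end{equation}

Equations (\ref{words}) can be solved by a Euclidean algorithm. They are symmetric under $A\leftrightarrow C$, under $B\leftrightarrow D$, and under $(A,C,W)\leftrightarrow(B,D,\tilde W)$. These operations at most reverse the sign of $\Omega$, which is immaterial because the averages found below are real. We may thus take $p=c-a\ge0$ and $p'=d-b\ge0$.

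If $k<a$ the symbol $f_A$ is unconstrained, and if $k<b$ so is $f_B$. In either case there is no locking. For $k\ge a,b$ one has $C=PA$ and $D=QB$, with $|P|=p$ and $|Q|=p'$. If $p=0$ or $p'=0$, two partner links coincide and the encounters never lock. So let $p,p'>0$. For $\max(a,b)\le k<a+b$, the remaining conditions are that $B$ and $BP$ share their last $k-a$ symbols, and that $A$ and $AQ$ share their last $k-b$ symbols. These do not involve $f_B$, and again there is no locking.

For $k\ge a+b$ the windows have the form $W=W'AB$ and $\tilde W=\tilde W'BA$, and Eqs.~(\ref{words}) become
\begin{equation}
W'A\sqsupset\tilde W',\quad \tilde W'B\sqsupset W',\quad
\tilde W'BP\sqsupset\tilde W'B,\quad W'AQ\sqsupset W'A .
\label{inter}
\end{equation}
In particular $BP\sqsupset B$ and $AQ\sqsupset A$, which is equivalent to
\begin{equation}
A=(A'D')^{h'}A',\quad B=(B'C')^hB',\quad C=C'B'A,\quad D=D'A'B,
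\label{subst}
\end{equation}
with $h=\lfloor b/p\rfloor$, $h'=\lfloor a/p'\rfloor$, and lengths
\begin{equation}
a'=a\bmod p',\quad b'=b\bmod p,\quad c'=p-b',\quad d'=p'-a' .
\label{step4}
\end{equation}
Since $BP=B'C'B$, the third condition in Eq.~(\ref{inter}) reads $\tilde W'B'C'\sqsupset\tilde W'$. Given this, the second reads $\tilde W'B'\sqsupset W'$, and the third then becomes $W'C'\sqsupset\tilde W'$. The other two conditions are treated in the same way.

We thus recover Eqs.~(\ref{words}) for the primed words. The window is shorter by $a+b$, and the total length of the links by $2(a+b)$. The substitution is a bijection of solutions. It gives $f_X=f_{X'}$ and $l_X=l_{X'}$ for each link, except that $C'$ takes the role of $B'$ if $b'=0$, and $D'$ takes that of $A'$ if $a'=0$. If $a',b'>0$ we repeat the step.

If exactly one of $a',b'$ vanishes, say $b'$, the two windows coincide. We are left with three links $X_1=A'$, $X_2=D'$, $X_3=C'$, of lengths $\ell_1,\ell_2,\ell_3$, each of which satisfies $WX_\nu\sqsupset W$. We call this an exit. The roles of $(A,B,C,D)$ are now played by $(X_1,X_3,X_3,X_2)$. For $k<\min\ell_\nu$ the three first symbols are unconstrained and there is no locking. Otherwise a shortest link $X_\nu$ is a suffix of $W$ and of the other two links, and can be removed from all three. If it is the only shortest link, this reproduces the same equations, with the same symbols $f$ and $l$ and with
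\begin{equation}
k\to k-\ell_\nu,\qquad \ell_{\nu'}\to\ell_{\nu'}-\ell_\nu\quad(\nu'\ne\nu).
\label{step3}
\end{equation}
The steps stop at a tie for the shortest length. If $X_3$ takes part in the tie, partner links coincide and the encounters never lock. If $\ell_1=\ell_2<\ell_3$, one more removal identifies $X_1$ with $X_2$ and leaves two links.

Two links also remain if $a'=b'=0$ in Eq.~(\ref{step4}). In both cases the roles of $(A,B,C,D)$ are played by $(X,Y,Y,X)$, and we call the original quadruple $(a,b,c,d)$ \emph{resonant}. Let $k_0$ be the total amount by which the window has been shortened. Every step lowers the total length of the links by twice as much as the window, so that
\begin{equation}
z\equiv|X|+|Y|=t-2k_0 .
\end{equation}
The ordinary Euclidean algorithm on $X$ and $Y$ lowers the window and the total length by equal amounts, as in the theorem of Fine and Wilf \cite{fw}. Hence a resonant quadruple is locked from $k=k_0$ until it becomes periodic, and in this range
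\begin{equation}
V_k=t-k-k_0 .
\label{Vk}
\end{equation}
No other quadruple is ever locked. We define $\mu(k,t)$ as the number of resonant quadruples with $a+b+c+d=t$ and $k_0=k$. For example, $(1,1,2,2)$ has $k_0=2$, and corresponds to the pair of orbits $001011$ and $001101$.

We now calculate the weight of a quadruple that is locked at $k=n$. In model I the two factors $\phi$ are equal, and the mean of $(q[f_X=f_Y]-1)^2$ is $q-1$. By Eq.~(\ref{Vk}) the weight is
\begin{equation}
\langle\phi_{i_1i_3}\phi_{i_2i_4}\rangle_x=(q-1)\,q^{-n-k_0}.
\label{weight}
\end{equation}
In model II the window has length $n-1$. If $k_0\le n-1$, the roles $(X,Y,Y,X)$ give $\Omega=0$. The symbols $l_X$ and $l_Y$ are independent, because identifying them lowers $V_{n-1}$ to $V_n=V_{n-1}-1$. The weight is therefore $(1-1/q)\,q^{-(n-1)-k_0}$, which is Eq.~(\ref{weight}).

If $k_0=n$, one has $V_{n-1}=t-2(n-1)$, and the window is one symbol too short for the last step of the algorithm. Suppose first that this step is the tie $\ell_1=\ell_2<\ell_3$. Then $X_1=\xi_1W$, $X_2=\xi_2W$, and $X_3=\xi_3\ldots\xi_4W$, with four independent symbols. Equation (\ref{Omega}) gives $\Omega=(\xi_1-\xi_2)(\xi_3-\xi_4)$ and requires $\xi_1,\xi_2\ne\xi_4$, so that its mean is $(q-1)/q^2$.

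Suppose next that the last step has $a'=b'=0$. Then $l_A=f_B$ and $l_B=f_A$. The word $BP$ without its first symbol has period $p$, and $p$ divides $b$, so that $l_C=f_C$. Likewise $l_D=f_D$. The four symbols $f$ are independent, and
\[
\Omega=(f_B-f_A)\bigl[(f_A-f_D)+(f_B-f_C)\bigr],
\]
where both differences in the square brackets must be nonzero. The mean is again $(q-1)/q^2$. Thus Eq.~(\ref{weight}) holds in all cases and in both models.

A set of four positions corresponds to four choices of a quadruple with a starting point, so that the first sum in Eq.~(\ref{twoloop}) is $t/4$ times a sum over quadruples. We arrive at
\begin{equation}
\delta K=\delta K_{\rm rep}+\frac{(q-1)t^2}{4M^2}\sum_{k\le n}q^{-n-k}\mu(k,t).
\label{sum}
\end{equation}
The sum also counts the resonant quadruples that have already become periodic at $k=n$. For these $q^{-n-k_0}\le q^{g-t}$, and we include the compensating term in $\delta K_{\rm rep}$. Hence $\delta K_{\rm rep}=O(t^5q^{-t/2}M^{-2})$, and it vanishes unless $t$ has a proper divisor $g\ge t-2n$. Writing the sum over $k\le n$ as the full sum minus its tail gives Eq.~(\ref{exact}).

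To count the resonant quadruples, we keep track of the number of times $m_X$ that each current link occurs in the original orbit, so that $t=\sum_Xm_X|X|$. Initially all $m_X=1$. With $s=m_A+m_C=m_B+m_D$, the substitution (\ref{subst}) gives
\begin{equation}
m_{C'}=hs+m_C,\quad m_{B'}=m_{C'}+s,\quad
m_{D'}=h's+m_D,\quad m_{A'}=m_{D'}+s,
\label{mult}
\end{equation}
so that
\begin{equation}
s'=(h+h'+1)s+m_C+m_D .
\label{sprime}
\end{equation}
The step (\ref{step3}) replaces $m_\nu$ by $m_1+m_2+m_3$. All multiplicities therefore remain odd.

At an exit with $b'=0$ one has $h\ge1$, hence $m_3>s\ge2$. Since $\ell_3=z$ at the final tie, $t\ge3z$. If $a'=b'=0$, both remaining multiplicities are at least three, and again $t\ge3z$. With $z=t-2k_0>0$ this shows that $\mu(k,t)=0$ unless $2k<t\le3k$, which proves Eq.~(\ref{zero}).

For $t>3n$ the only periodic configurations have $g=t/2$. They are the quadruples with $a=c\le n$ and $b=d\le n$. In model II, $a\le n-1$ forces $A=C$ and $l_A=l_C$, so that the weight (\ref{Omega}) vanishes, and similarly for $b\le n-1$. This leaves only $t=4n$, as stated above.

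We now turn to the smoothed result. For a resonant quadruple that passes through three links, we define its \emph{itinerary} as the record of all choices made by the algorithm: the shorter link of each pair, the quotients $h,h'$, the link that vanishes at the exit, and the labels $\nu$. The record ends with the last step that has $\nu=3$, or with the exit if there is no such step. Let $m_\nu$ and $\ell_\nu$ refer to that moment, and write $m_3=2r+1$.

The remaining steps are the Euclidean algorithm on $\ell_1$ and $\ell_2$. They conserve $\ell_3-\ell_1-\ell_2$ and end at the lengths $(g_0,g_0,z)$, where $g_0=\gcd(\ell_1,\ell_2)<z$. Hence
\begin{equation}
t=m_3z+(m_3+m_1)\ell_1+(m_3+m_2)\ell_2-2m_3g_0 .
\label{tlin}
\end{equation}
Conversely, the steps can be reversed. An itinerary and positive integers $\ell_1,\ell_2,z$ with $\gcd(\ell_1,\ell_2)<z$ thus determine exactly one resonant quadruple.

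Since the multiplicities grow at every step, there are finitely many itineraries with a given $m_3$, with one exception. If the record ends at the exit, the quotient $h'$ is arbitrary, and $m_2=h's+m_D$, $m_1=m_2+s$.

On the support of $F$ in Eq.~(\ref{smooth}), $t=O(\Lambda)$ and $z$ is bounded below by a multiple of $\Lambda$. Therefore $m_3\le t/z$ is bounded. We first bound three sets of exceptional quadruples.
\begin{itemize}
\item For those that end with $a'=b'=0$, the longer final link has bounded multiplicity. Up to finitely many choices, the free parameters are $p$, $p'$, and one quotient, say $h'\le t/p'$. Their number is $O(\Lambda^2\ln\Lambda)$.
\item Itineraries that end at the exit with $h'>H$ have $\ell_1,\ell_2=O(\Lambda/h')$. They account for $O(\Lambda^3/H)$ quadruples.
\item For a fixed itinerary, $O(\Lambda^{5/2})$ quadruples have $g_0>\Lambda^{1/2}$.
\end{itemize}
All three sets are negligible if we let $\Lambda\to\infty$ and then $H\to\infty$. For the other quadruples the last term in Eq.~(\ref{tlin}) is $o(\Lambda)$, and the sum over $\ell_1,\ell_2,z$ is a Riemann sum. We change variables to $t$ and $k=(t-z)/2$, and use $t-m_3z=2r[(2+1/r)k-t]$. One itinerary then contributes the density
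\begin{equation}
\frac{4r\,\Theta[(2+1/r)k-t]}{(m_3+m_1)(m_3+m_2)}
\end{equation}
to $\mu(k,t)$. In Eq.~(\ref{BG}) the weights $(q-1)q^{n-k}$ add up to one, and the terms with $k-n>\Lambda^{1/2}$ are negligible because $\mu\le t^3$. Thus $G$ has the same local average as $\mu/4$. This proves Eq.~(\ref{smooth}), with
\begin{equation}
w_r=r\sum_{\substack{\text{itineraries}\\ m_3=2r+1}}\frac{1}{(m_3+m_1)(m_3+m_2)} .
\label{wr}
\end{equation}

For the itineraries that end at the exit, the sum over $h'$ telescopes,
\begin{equation}
\sum_{h'=0}^\infty\frac{1}{(m_3+m_D+h's)(m_3+m_D+h's+s)}=\frac{1}{s(m_3+m_D)},
\qquad m_3=hs+m_C .
\label{tele}
\end{equation}
Each $w_r$ is therefore a finite sum of rational numbers. It is positive, because an exit at the first step with $h=r$ is always possible.

We call a sequence of steps (\ref{step4}) without exit a four-link state. Each state has four choices of the longer links $C$ and $D$, and two choices of the link that vanishes at the exit. By Eq.~(\ref{mult}), the states with $s\le6$ are:
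\begin{center}
\begin{tabular}{ccc}
$s$ & \quad multiplicities of the two pairs\quad & number of states\\ \hline
2 & $\{1,1\},\{1,1\}$ & 1\\
4 & $\{1,3\},\{1,3\}$ & 4\\
6 & $\{1,5\},\{3,3\}$ & 8\\
6 & $\{1,5\},\{1,5\}$ & 4
\end{tabular}
\end{center}
The only itineraries with $m_3\le7$ that contain a step $\nu=3$ are the eight that lead from $(m_1,m_2,m_3)=(3,1,3)$ to $(3,1,7)$. We find
\begin{align}
w_1&=\frac{8}{2\cdot4},\qquad
w_2=2\left[\frac{8}{2\cdot6}+\frac84\left(\frac16+\frac18\right)\right],\nonumber\\
w_3&=3\left[\frac{8}{2\cdot8}+\frac84\left(\frac18+\frac1{10}\right)+\frac86\cdot\frac{2}{10}
+\frac86\left(\frac18+\frac1{12}\right)+\frac{8}{10\cdot8}\right],
\end{align}
which are the values (\ref{wvalues}).

Finally, we derive Eq.~(\ref{sing}). The quantity to be bounded is $\sum_rw_r\Theta(1/r-\epsilon)$. In Eq.~(\ref{sprime}), the mean of $(m_C+m_D)/s$ over the four choices of $C$ and $D$ is one. By convexity, the successors of any state with $h+h'\le20$ satisfy
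\begin{equation}
\sum\left(\frac{s}{s'}\right)^{10/3}\ge4\sum_{j=0}^{20}\frac{j+1}{(j+2)^{10/3}}>1,
\qquad s'\le23s .
\end{equation}
Follow these successors from the initial state until $s$ first exceeds a number $S\ge2$. The states so reached have $\sum s^{-10/3}\ge2^{-10/3}$. There are thus at least $(S/2)^{10/3}$ of them, all with $S<s\le23S$. Each has an exit with $h=1$, for which $s/2\le r<s$, and which by Eq.~(\ref{tele}) adds at least $1/(6s)$ to $w_r$. The choice $S=1/(46\epsilon)$ ensures $1/r-\epsilon\ge\epsilon$. The sum is then at least a constant times $\epsilon S^{7/3}\propto\epsilon^{-4/3}$.

For the upper bound we use $\sum_rw_r\Theta(1/r-\epsilon)\le\sum_{r<1/\epsilon}w_r/r$, which involves only $m_3<J=2/\epsilon+1$. Assigning unit lengths to the final links maps different four-link states to different quadruples, with $t=2s$. There are thus $O(S^4)$ states with $s\le S$. By Eq.~(\ref{tele}), the exits from one state contribute $O\{s^{-2}[1+\ln(J/s)]\}$. In the same way, there are $O(S^4)$ itineraries that end with $\nu=3$ and have $m_3\le S$, and each contributes at most $m_3^{-2}$. Both sums are $O(J^2)$, which completes the derivation.

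The main difference from Eqs.~(\ref{TL}) and (\ref{BRT}) is the absence of a correction for $t>3\tau_{\rm E}$. By Eq.~(\ref{zero}), this conclusion requires neither smoothing nor the subtraction of other terms. The time $4\tau_{\rm E}$ is the shortest period that accommodates two non-overlapping two-encounters. In Eq.~(\ref{twoloop}), however, nothing happens when encounters merely start to overlap. Unless the orbit is a repetition, their contribution vanishes until they lock, at which point the whole orbit is composed of two words $X$ and $Y$. Such orbits give the term $B(t)$, which does not depend on $\tau_{\rm E}$. The correction (\ref{main}) removes those that would lock only for windows longer than $\tau_{\rm E}$, and this is why it is negative.

The kink at $3\tau_{\rm E}$ has the same sign and strength as in Eq.~(\ref{TL}). The other kinks come from orbits that traverse one stretch $5,7,9,\ldots$ times, and have no counterpart in the earlier results. The step (\ref{step3}) is the fully subtractive algorithm, known from the theory of words with three periods \cite{cmr} and from the Rauzy gasket \cite{as}. Related inductions have been used for symmetric interval identification systems \cite{skrip}. This connection suggests that the exponent of the singularity at $2\tau_{\rm E}$ is set by a fractal dimension, but we have established only the bounds (\ref{sing}).

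Our calculation has two limitations. It gives the coefficient of $M^{-2}$ exactly, but we have not estimated the higher orders uniformly in $n$. It also uses the uniform symbolic dynamics of the baker map. The two models show that neither Eq.~(\ref{TL}) nor Eq.~(\ref{BRT}) holds for all chaotic systems, but we have not proved that the numbers $w_r$ carry over to billiards.

In conclusion, we have obtained the Ehrenfest-time dependence of the leading quantum correction to the form factor without any assumption on the overlap of encounters. A regularization by noise and a quantization with action phases give the same term of order $t_{\rm H}^{-2}$. For $t>2\tau_{\rm E}$ this term is confined to $t<3\tau_{\rm E}$, and its infinitely many kinks accumulate in a power-law singularity at $2\tau_{\rm E}$.

\begin{thebibliography}{99}
\bibitem{bgs} O. Bohigas, M.-J. Giannoni, and C. Schmit, Phys. Rev. Lett. {\bf 52}, 1 (1984).
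\bibitem{berry} M. V. Berry, Proc. R. Soc. London A {\bf 400}, 229 (1985).
\bibitem{sr} M. Sieber and K. Richter, Phys. Scripta {\bf T90}, 128 (2001).
\bibitem{mueller} S. M\"uller, S. Heusler, P. Braun, F. Haake, and A. Altland, Phys. Rev. E {\bf 72}, 046207 (2005).
\bibitem{al} I. L. Aleiner and A. I. Larkin, Phys. Rev. B {\bf 54}, 14423 (1996); Phys. Rev. E {\bf 55}, R1243 (1997).
\bibitem{tl} C. Tian and A. I. Larkin, Phys. Rev. B {\bf 70}, 035305 (2004).
\bibitem{brt} P. W. Brouwer, S. Rahav, and C. Tian, arXiv:nlin/0607025; Phys. Rev. E {\bf 74}, 066208 (2006).
\bibitem{wk} D. Waltner and J. Kuipers, Phys. Rev. E {\bf 82}, 066205 (2010).
\bibitem{tanner} G. Tanner, J. Phys. A {\bf 33}, 3567 (2000).
\bibitem{go} B. Gutkin and V. Al. Osipov, Nonlinearity {\bf 26}, 177 (2013); arXiv:1305.0059.
\bibitem{nz} S. Nonnenmacher and M. Zworski, Commun. Math. Phys. {\bf 269}, 311 (2007).
\bibitem{cs} B. Collins and P. \'Sniady, Commun. Math. Phys. {\bf 264}, 773 (2006). For the expansion of such averages in terms of surfaces, see M. Magee and D. Puder, Invent. Math. {\bf 218}, 341 (2019).
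\bibitem{fw} N. J. Fine and H. S. Wilf, Proc. Am. Math. Soc. {\bf 16}, 109 (1965).
\bibitem{cmr} M. G. Castelli, F. Mignosi, and A. Restivo, Theor. Comput. Sci. {\bf 218}, 83 (1999).
\bibitem{as} P. Arnoux and \v{S}. Starosta, in {\em Further Developments in Fractals and Related Fields} (Birkh\"auser, 2013), p.~1.
\bibitem{skrip} A. Skripchenko, Discrete Contin. Dyn. Syst. {\bf 32}, 643 (2012).
\end{thebibliography}

\end{document}
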